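\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\sA{\mathscr{A}}
\newcommand\sF{\mathscr{F}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[A short proof of the Feehan--Pop mimicking theorem]{A short proof of
well-posedness for a degenerate martingale problem on a half-space and of the
Feehan--Pop mimicking theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feehan and Pop proved that the martingale problem is well-posed for a class of
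operators with unbounded H\"older coefficients whose diffusion matrix vanishes
linearly on the boundary of a half-space, and they obtained a mimicking theorem
for It\^o processes. Their proof rests on a Schauder theory for degenerate
equations. We prove the same theorems, under slightly weaker hypotheses, using
only the maximum principle and the textbook Schauder theory of uniformly
parabolic equations. The main step is a Lipschitz bound for a non-degenerate
approximation of the backward equation, uniform in the approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $d\geq1$, let $\HH:=\RR^{d-1}\times(0,\infty)$, and write $x=(x',x_d)$.
This article concerns the operator
\begin{equation}
\label{eq:Generator}
\sA_tv(x):=\frac12\sum_{i,j=1}^d x_da_{ij}(t,x)\partial_{ij}v(x)
+\sum_{i=1}^d b_i(t,x)\partial_iv(x),
\quad (t,x)\in[0,\infty)\times\overline\HH,
\end{equation}
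where $a$ is symmetric and positive definite, $a$ and $b$ are locally H\"older
continuous, and $b_d>0$ on $\partial\HH$. The generator of the Heston model is
the standard example. Associated with $\sA_t$ is the stochastic differential
equation
\begin{equation}
\label{eq:SDE}
d\widehat X(t)=b(t,\widehat X(t))\,dt+\sigma(t,\widehat X(t))\,d\widehat W(t),
\quad t\geq s,\qquad \widehat X(s)=x,
\end{equation}
in which $\sigma=\sqrt{x_d}\,\varsigma$ and
$\varsigma:[0,\infty)\times\overline\HH\to\RR^{d\times d}$ is any continuous
function with $\varsigma\varsigma^*=a$. Solutions to \eqref{eq:SDE} take values
in $\overline\HH$.

P. M. N. Feehan and C. A. Pop \cite{FP} showed that \eqref{eq:SDE} has a unique
weak solution, which is strong Markov and which reproduces the one-dimensional
marginals of any It\^o process whose coefficients have conditional expectations
$x_da$ and $b$. We give a short proof of these results which needs no theory of
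degenerate equations.

\subsection{Summary of main results}
Our conditions on $(a,b)$ are listed in Assumption \ref{assump:Coeff}. They are
implied by those of \cite{FP} (Remark \ref{rmk:Comparison}), so the three
theorems below contain Theorems 1.3, 1.11, and 1.13 of that article, in the
numbering of its arXiv version.

\subsubsection{Well-posedness of the martingale problem}
We write $C^2_0$ for the compactly supported $C^2$ functions on $\RR^d$.

\begin{defn}[Martingale problem on the half-space]
\label{defn:MP}
A probability measure on $C([0,\infty);\overline\HH)$ \emph{solves the
martingale problem for $\sA_t$ from $(s,x)$} if, under this measure, the
coordinate process $Y$ equals $x$ on $[0,s]$ and
\begin{equation}
\label{eq:Martingale}
M^v(t):=v(Y(t))-v(Y(s))-\int_s^t\sA_rv(Y(r))\,dr,\quad t\geq s,
\end{equation}
is a martingale for every $v\in C^2_0$.
\end{defn}

The process $M^v$ is continuous, and bounded on bounded time intervals. It
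therefore makes no difference whether one uses the canonical filtration or, as
in \cite{FP}, its right-continuous augmentation.

\begin{thm}[Well-posedness of the martingale problem]
\label{thm:MP}
Under Assumption \ref{assump:Coeff}, the martingale problem for $\sA_t$ has
exactly one solution from each $(s,x)\in[0,\infty)\times\overline\HH$.
\end{thm}

\subsubsection{Weak solutions to the stochastic differential equation}
The corresponding statement for \eqref{eq:SDE} is as follows.

\begin{thm}[Weak existence, uniqueness in law, and the strong Markov property]
\label{thm:SDE}
Under Assumption \ref{assump:Coeff}, equation \eqref{eq:SDE} has a weak solution
for each $(s,x)\in[0,\infty)\times\overline\HH$. Any two weak solutions with the
same $(s,x)$ have the same law, and every weak solution is strong Markov.
\end{thm}

\subsubsection{Mimicking the one-dimensional marginals of an It\^o process}
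Let $W$ be a Brownian motion of any finite dimension on a filtered probability
space, and let
\begin{equation}
\label{eq:Ito}
X(t)=x_0+\int_0^t\beta(r)\,dr+\int_0^t\xi(r)\,dW(r),\quad t\geq0,
\end{equation}
where $x_0\in\overline\HH$ and the processes $\beta,\xi$ are measurable and
adapted, with
\begin{equation}
\label{eq:Integrability}
\EE\int_0^t\big(|\beta(r)|+|\xi(r)\xi^*(r)|\big)\,dr<\infty,\quad\forall\,t\geq0.
\end{equation}

\begin{thm}[Mimicking theorem]
\label{thm:Mimicking}
Suppose that $X(t)\in\overline\HH$ almost surely for each $t\geq 0$, and that
there are coefficients $(a,b)$ obeying Assumption \ref{assump:Coeff} such that,
for almost every $t$,
\begin{equation}
\label{eq:Projection}
\EE[\beta(t)\,|\,X(t)]=b(t,X(t)),\quad
\EE[\xi(t)\xi^*(t)\,|\,X(t)]=X_d(t)\,a(t,X(t))\quad\text{a.s.}
\end{equation}
Let $\widehat X$ be the unique weak solution to \eqref{eq:SDE} with
$\widehat X(0)=x_0$. Then $\widehat X(t)$ and $X(t)$ have the same law for every
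$t\geq0$.
\end{thm}

\subsection{Connections with previous research}

\subsubsection{Mimicking theorems}
I. Gy\"ongy \cite{Gyongy} constructed a mimicking process for bounded,
non-degenerate coefficients, and G. Brunick and S. E. Shreve \cite{BS} did so
assuming only \eqref{eq:Integrability}. Neither result asserts uniqueness, which
is the difficult part of the theorems above. We use neither result.

\subsubsection{Uniqueness for degenerate martingale problems}
The proof in \cite{FP} solves the backward equation for $\sA_t$ in weighted
H\"older spaces, up to the boundary. That solution is supplied by the forty-five
page companion article \cite{FPpde}, which builds in turn on the Schauder theory
of P. Daskalopoulos and R. Hamilton \cite{DH} for a degenerate model operator;
see also H. Koch \cite{Koch}. Related time-homogeneous problems on domains with
corners are treated in \cite{ABBP,BP,EM,Pop}. These works also start from
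estimates for the semigroup or resolvent of a degenerate model operator, or from
the Schauder theory derived from such estimates.

\subsubsection{The present method and its antecedents}
Duality does not require a solution to the degenerate backward equation. It is
enough to have solutions to non-degenerate equations that agree with it outside
a boundary layer, provided the error in the layer stays bounded, because the
process spends zero time on $\partial\HH$. The error is controlled by a
Lipschitz bound (Proposition \ref{prop:Lipschitz}), which comes from two
observations. Since $b_d>0$, the linear function $x_d$ is a barrier, and it
controls difference quotients in $t$ and $x'$. At an extremum of $\partial_du$
along a vertical line we have $\partial_{dd}u=0$, so the equation expresses
$b_d\partial_du$ through tangential derivatives. No model operator, kernel
estimate, or degenerate H\"older space appears, and It\^o's formula is used only
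in its standard form.

Several ingredients have a long history. The duality argument and the
conditioning argument of \S\ref{subsec:Uniqueness} go back to D. W. Stroock and
S. R. S. Varadhan \cite{SV}. Elliptic regularization is classical \cite{OR}, and
estimates uniform under regularization of a weight are obtained by blow-up, for
divergence-form equations, in \cite{AFV}. A. Brandt \cite{Brandt} derived
interior Schauder estimates by applying the maximum principle to differences.
Tangential translations, barriers, and rescaled interior estimates are used for
the model operator in \cite{DH}. Q. Han and J. Xie \cite{HX} apply the maximum
principle to tangential difference quotients for uniformly degenerate equations
with tangentially differentiable coefficients. Our coefficients are only
H\"older continuous, and we compensate by tying the step of the difference
quotient to the distance from the boundary. We are not aware of an earlier proof
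of Theorems \ref{thm:MP}--\ref{thm:Mimicking} along these lines. We do not
recover the sharp Schauder estimate of \cite{FPpde}; the point is that these
theorems do not need it.

\subsection{Outline of the article}
Section \ref{sec:PDE} states the hypotheses, recalls the classical parabolic
theory, and proves the Lipschitz bound. In \S\ref{subsec:Existence} we construct
weak solutions. In \S\ref{subsec:Uniqueness} we prove uniqueness for the forward
equation and deduce Theorems \ref{thm:MP} and \ref{thm:SDE}. Theorem
\ref{thm:Mimicking} follows in \S\ref{subsec:Matching}.

\section{H\"older spaces, coefficients, and a uniform Lipschitz bound}
\label{sec:PDE}
Points of space-time are written $P=(t,x)$, and $|P|$ is the Euclidean norm. Let
$e_0,e_1,\dots,e_d$ be the standard basis of $\RR^{1+d}$, so that
$\partial_0=\partial_t$. We use $D$ and $D^2$ for the spatial gradient and
Hessian, and $\nabla:=(\partial_t,D)$.

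\subsection{H\"older spaces and uniformly parabolic equations}
For $\theta\in(0,1)$, let $C^\theta(Q)$ be the usual space of bounded functions
on $Q$ that are $\theta$-H\"older for the parabolic distance
$|x^1-x^2|+|t_1-t_2|^{1/2}$. Let $C^{2+\theta}(Q)$ consist of those $u$ with
$u,\nabla u,D^2u\in C^\theta(Q)$. Set $Q_R:=[0,R^2]\times\{|x|\leq R\}$.

Consider $\mathcal L=\partial_t+\sum A_{ij}\partial_{ij}+\sum B_i\partial_i$,
where $A$ is uniformly positive definite and $A,B$ belong to $C^\theta$ on the
domain in question. We use three textbook facts \cite[Chapters 8 and 9]{Krylov},
\cite[Chapter IV]{LSU}, stated here with time reversed.

\begin{enumerate}
\item[(P1)] \emph{Maximum principle.} Let $G=\RR^d$ or $G=\{|x_d|<r\}$. If
$u\in C^{2+\theta}([t_0,T]\times\overline G)$ satisfies $\mathcal Lu\geq0$, and
if $u\leq0$ on $\{T\}\times\overline G$ and on $[t_0,T]\times\partial G$, then
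$u\leq0$.
\item[(P2)] \emph{Solvability.} For $f\in C^\theta([0,T]\times\RR^d)$, there is
a unique $u\in C^{2+\theta}([0,T]\times\RR^d)$ with $\mathcal Lu=-f$ and
$u(T,\cdot)=0$.
\item[(P3)] \emph{Interior estimate.} For $U\in C^{2+\theta}(Q_{1/2})$,
\[
\|U\|_{C^{2+\theta}(Q_{1/4})}\leq
C\Big(\|\mathcal LU\|_{C^\theta(Q_{1/2})}+\sup_{Q_{1/2}}|U|\Big),
\]
where $C$ depends only on $d$, $\theta$, the ellipticity constant, and the
$C^\theta(Q_{1/2})$ norms of $A$ and $B$.
\end{enumerate}

\subsection{Coefficients of the differential operator}
Let $\Sigma:=[0,\infty)\times\RR^{d-1}\times[0,2]$.

\begin{assump}[Conditions on the coefficients]
\label{assump:Coeff}
The matrix $a$ is symmetric, and for some $\delta,\nu,K>0$ and $\theta\in(0,1)$:
\begin{enumerate}
\item $b_d\geq\nu$ on $[0,\infty)\times\partial\HH$.
\item On $\Sigma$ we have $a\geq\delta I$, $|a|+|b|\leq K$, and
\[
|a(P_1)-a(P_2)|+|b(P_1)-b(P_2)|\leq K|P_1-P_2|^\theta.
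\]
\item On each compact subset of $[0,\infty)\times\overline\HH$, the matrix $a$
is positive definite and $a,b$ are $\theta$-H\"older for the Euclidean distance.
\item $x_d|a(t,x)|\leq K(1+|x|^2)$ and $|b(t,x)|\leq K(1+|x|)$ on
$[0,\infty)\times\overline\HH$.
\end{enumerate}
\end{assump}

\begin{rmk}[Comparison with the hypotheses of Feehan and Pop]
\label{rmk:Comparison}
Assumption 2.2 of \cite{FP} contains (1) and the first two bounds in (2). On
$\Sigma$ it also requires $a$ and $b$ to be uniformly $\alpha$-H\"older, at
distances at most one, for the cycloidal distance
\[
\frac{\sum_{i\leq d}|x^1_i-x^2_i|}
{\sqrt{x^1_d}+\sqrt{x^2_d}+\sqrt{\sum_{i<d}|x^1_i-x^2_i|}}+\sqrt{|t_1-t_2|}.
\]
This distance is at most $C(d)|P_1-P_2|^{1/2}$, and $a,b$ are bounded on
$\Sigma$, so (2) holds with $\theta=\alpha/2$. On $\{x_d\geq2\}$ their
assumption requires that $x_da\geq\delta I$ and that $x_da$ and $b$ be uniformly
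$\alpha$-H\"older at parabolic distances at most one. This gives (3). Moving up
from $x_d=2$ in unit steps gives $x_d|a|+|b|\leq C(1+x_d)$, and hence (4).
\end{rmk}

Assumption \ref{assump:Coeff} is in force from now on.

\subsection{A Lipschitz bound for the regularized backward equation}
Define $r_0\in(0,1/32)$ by $r_0^\theta=\min\{1/32,\nu/(2K)\}$, and let
$0<\eps<r_0$. Let $\pi_\eps(x)$ be the point of the box
$[-1/\eps,1/\eps]^{d-1}\times[\eps,1/\eps]$ nearest to $(x',|x_d|)$. The map
$\pi_\eps$ is $1$-Lipschitz on $\RR^d$. Set
\[
w(t,x):=(\pi_\eps(x))_d,\quad a^\eps(t,x):=a(t,\pi_\eps(x)),\quad
b^\eps(t,x):=b(t,\pi_\eps(x)),
\]
and define, on all of $[0,\infty)\times\RR^d$,
\[
L_\eps:=\partial_t+\frac12\sum_{i,j=1}^d w\,a^\eps_{ij}\partial_{ij}
+\sum_{i=1}^d b^\eps_i\partial_i.
\]
Thus $L_\eps$ coincides with $L:=\partial_t+\sA_t$ when $x$ lies in the box.
Denote $S_r:=\{(t,x):t\geq0,\ |x_d|\leq r\}$. On $S_2$ we have
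$w=\max\{\eps,|x_d|\}$, and $(a^\eps,b^\eps)$ obey the bounds in Assumption
\ref{assump:Coeff} (2). The sign of the drift is not reflected, so
\begin{equation}
\label{eq:Drift}
b^\eps_d\geq\nu-Kr_0^\theta\geq\nu/2\quad\text{on }S_{r_0}.
\end{equation}

Let $f\in C^\infty_0(\RR^{1+d})$, and choose $T>1$ with $f=0$ for $t\geq T-1$.
By Assumption \ref{assump:Coeff} (3), the coefficients of $L_\eps$ are bounded,
H\"older continuous, and uniformly elliptic on $[0,T]\times\RR^d$. Let $u^\eps$
be the solution given by (P2). By (P1), it vanishes for $T-1\leq t\leq T$ and
satisfies $|u^\eps|\leq(T-t)\sup|f|$. Extending it by zero, we obtain
$u^\eps\in C^{2+\theta}([0,\infty)\times\RR^d)$ with
\begin{equation}
\label{eq:Backward}
L_\eps u^\eps=-f,\qquad |u^\eps|\leq M_0:=T\sup|f|,\qquad
u^\eps=0\ \text{ for }t\geq T.
\end{equation}
The function $u^\eps$ depends linearly on $f$ and does not depend on the choice
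of $T$.

\begin{prop}[Uniform Lipschitz bound]
\label{prop:Lipschitz}
There is a constant $C$, independent of $\eps$, such that
\[
|\nabla u^\eps|+w|D^2u^\eps|\leq C\quad\text{on }S_{1/2}.
\]
\end{prop}

\begin{proof}
Write $u=u^\eps$ and $N:=1+\sup_{S_1}|\nabla u|$, which is finite. Constants $C$
depend only on $d,\delta,\nu,K,\theta,f$, and $T$. We shall show that
$N\leq C+N/2$.

\smallskip\noindent\emph{Step 1 (Rescaled interior estimates).}
Let $P\in S_1$ and $\rho:=w(P)$, and put
\[
U(Z):=\rho^{-1}\big(u(P+\rho Z)-u(P)\big),\quad Z\in Q_{1/2}.
\]
Time and space are scaled by the same factor, so $\nabla U=\nabla u$,
$D^2U=\rho D^2u$, and
\[
\partial_0U+\frac12\sum_{i,j=1}^d\frac w\rho\,a^\eps_{ij}\partial_{ij}U
+\sum_{i=1}^db^\eps_i\partial_iU=-f,
\]
where $u,w,a^\eps,b^\eps,f$ are evaluated at $P+\rho Z\in S_2$. As a function of
$Z$, the ratio $w/\rho$ is $1$-Lipschitz with values in $[1/2,3/2]$. Hence (P3)
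applies with a constant independent of $P$ and $\eps$. We always have
$|U|\leq2M_0/\rho$. If $P\in S_{1/2}$, then $P+\rho Q_{1/2}\subset S_1$ and so
$|U|\leq N$. Therefore
\begin{align}
\label{eq:Crude}
|\nabla u|&\leq C/w\quad\text{on }S_1,\\
\label{eq:Hessian}
|\nabla u|+w|D^2u|&\leq CN\quad\text{on }S_{1/2}.
\end{align}
Moreover, if $P\in S_{1/2}$ and $P'=P+\ell w(P)e_j$ with $0\leq j\leq d$ and
$0\leq\ell\leq1/16$, then $\ell e_j\in Q_{1/4}$ and
\begin{equation}
\label{eq:Oscillation}
|\nabla u(P')-\nabla u(P)|+w(P)|D^2u(P')-D^2u(P)|\leq CN\ell^{\theta/2}.
\end{equation}

\smallskip\noindent\emph{Step 2 (Tangential first derivatives).}
Fix $0\leq i\leq d-1$, so that the time direction is included. For
$0<r\leq r_0$, let
\[
m(r):=\sup\{|\partial_iu(P)|:P\in S_1,\ w(P)\geq r\}.
\]
We claim that, with $\kappa:=\theta^2/2$,
\begin{equation}
\label{eq:Dyadic}
m(r/2)\leq m(r)+CNr^\kappa.
\end{equation}
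Let $h:=r^{1+\theta}$ and $q(P):=h^{-1}(u(P+he_i)-u(P))$. The weight $w$ is
invariant under translation by $he_i$, while $a^\eps$, $b^\eps$, and $f$ change
by at most $Ch^\theta$ on $S_r$. Subtracting the equations at $P$ and $P+he_i$
and using \eqref{eq:Hessian}, we find that
\[
|L_\eps q|\leq C_1Nh^{\theta-1}\quad\text{on }S_r,
\]
for a constant $C_1$ of the same kind as $C$. Since $q(P)$ is the mean of
$\partial_iu$ over the segment $[P,P+he_i]$, we have $|q|\leq m(r)$ on
$\{|x_d|=r\}$. Also, $q=0$ for $t\geq T$. By \eqref{eq:Drift}, the functions
\[
\pm q-m(r)-\frac{2}{\nu}C_1Nh^{\theta-1}(r-x_d)
\]
are subsolutions for $L_\eps$ in $S_r$, and they are non-positive where
$|x_d|=r$ or $t=T$. So (P1) gives
\[
|q|\leq m(r)+CNh^{\theta-1}r=m(r)+CNr^{\theta^2}\quad\text{on }S_r.
\]
Now suppose that $r/2\leq w(P)<r$. Then $P\in S_r$ and
$h/w(P)\leq2r^\theta\leq1/16$, so \eqref{eq:Oscillation} yields
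$|\partial_iu(P)-q(P)|\leq CNr^{\theta^2/2}$. This proves \eqref{eq:Dyadic}.

Sum \eqref{eq:Dyadic} over $r,r/2,r/4,\dots$, and note that $m(r)\leq C/r$ by
\eqref{eq:Crude}. We obtain
\begin{equation}
\label{eq:Tangential}
\sup_{S_1}|\partial_iu|\leq C/r+CNr^\kappa,\quad 0\leq i\leq d-1,\quad
0<r\leq r_0.
\end{equation}

\smallskip\noindent\emph{Step 3 (Second derivatives with a tangential index).}
Let $1\leq i\leq d-1$, $1\leq j\leq d$, $P\in S_{r_0}$, and $0<\ell\leq1/16$,
and put $P':=P+\ell w(P)e_j\in S_1$. The quotient
$(\partial_iu(P')-\partial_iu(P))/\ell$ is $w(P)$ times the mean of
$\partial_{ij}u$ over $[P,P']$. Hence, by \eqref{eq:Oscillation},
\[
w(P)|\partial_{ij}u(P)|\leq\frac2\ell\sup_{S_1}|\partial_iu|+CN\ell^{\theta/2}.
\]
Together with \eqref{eq:Tangential}, this gives
\begin{equation}
\label{eq:Theta}
\Theta:=\sup_{S_{r_0}}\bigg(\sum_{i=0}^{d-1}|\partial_iu|
+w\sum_{i=1}^{d-1}\sum_{j=1}^d|\partial_{ij}u|\bigg)
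\leq\frac{C}{\ell r}+CN\Big(\frac{r^\kappa}{\ell}+\ell^{\theta/2}\Big).
\end{equation}

\smallskip\noindent\emph{Step 4 (The normal derivative).}
Equation \eqref{eq:Backward} shows that
\[
\big|\tfrac12w\,a^\eps_{dd}\partial_{dd}u+b^\eps_d\partial_du\big|
\leq C(1+\Theta)\quad\text{on }S_{r_0}.
\]
Fix $(t,x')$, and consider a point at which $|\partial_du(t,x',\cdot)|$ attains
its maximum over $[-r_0,r_0]$. If it is an endpoint, the maximum is at most
$C/r_0$ by \eqref{eq:Crude}. Otherwise $\partial_{dd}u=0$ there, and the maximum
is at most $C(1+\Theta)$ by \eqref{eq:Drift}. Using \eqref{eq:Crude} on
$S_1\setminus S_{r_0}$ and then \eqref{eq:Theta}, we conclude that
\[
N\leq C(1+\Theta)\leq\frac{C}{\ell r}
+CN\Big(\frac{r^\kappa}{\ell}+\ell^{\theta/2}\Big).
\]
Choose first $\ell$ and then $r$, independently of $\eps$, so that the last term
is at most $N/2$. Then $N\leq C$, and \eqref{eq:Hessian} completes the proof.
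\end{proof}

\section{The martingale problem and the mimicking theorem}

\subsection{Existence of solutions}
\label{subsec:Existence}
Existence is standard, and we argue essentially as in \cite[\S3.1]{FP}.

\begin{prop}[Existence]
\label{prop:Existence}
For each $(s,x)\in[0,\infty)\times\overline\HH$, equation \eqref{eq:SDE} has a
weak solution and the martingale problem for $\sA_t$ has a solution.
\end{prop}

\begin{proof}
Extend $\sigma$ and $b$ to $[0,\infty)\times\RR^d$ by evaluating them at
$(t,x',\max\{x_d,0\})$. The extensions are continuous and grow at most linearly
in $x$, uniformly in $t$. By Skorokhod's theorem
\cite[Theorem 5.3.10]{EK}, an equation with such coefficients has a global weak
solution $\widehat X$. On $\{x_d\leq0\}$ we have $\sigma=0$ and $b_d>0$. Hence
It\^o's formula for $\psi(z):=(\min\{z,0\})^4$ gives
\[
\psi(\widehat X_d(t))=\int_s^t\psi'(\widehat X_d(r))\,b_d(r,\widehat X(r))\,dr
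\leq0,
\]
so $\widehat X$ stays in $\overline\HH$ and solves \eqref{eq:SDE}.

By It\^o's formula again, \eqref{eq:Martingale} is a martingale whenever $Y$ is
a weak solution to \eqref{eq:SDE}. The law of such a solution, extended by $x$
on $[0,s]$, thus solves the martingale problem. An admissible $\varsigma$ always
exists, namely $a^{1/2}$.
\end{proof}

\subsection{Uniqueness of solutions and the strong Markov property}
\label{subsec:Uniqueness}
We say that a weakly continuous family $(\mu_t)_{t\geq s}$ of probability
measures on $\overline\HH$ \emph{solves the forward equation from $(s,x)$} if
\begin{equation}
\label{eq:Forward}
\int v\,d\mu_t=v(x)+\int_s^t\!\!\int\sA_rv\,d\mu_r\,dr,
\quad\forall\,v\in C^2_0,\ t\geq s.
\end{equation}
In that case we also have
\begin{equation}
\label{eq:ForwardTime}
\int\varphi(T,\cdot)\,d\mu_T=\varphi(s,x)+\int_s^T\!\!\int L\varphi\,d\mu_t\,dt
\end{equation}
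for every $\varphi\in C^{1,2}([s,T]\times\RR^d)$ that is constant outside a
compact set. To see this, subtract the constant, apply \eqref{eq:Forward} to
$\varphi(t_k,\cdot)$ on each interval $[t_k,t_{k+1}]$ of a partition of $[s,T]$,
sum, and let the mesh tend to zero.

\begin{lem}[No time is spent on the boundary]
\label{lem:Boundary}
If $(\mu_t)$ solves the forward equation from $(s,x)$, then
$\mu_t(\partial\HH)=0$ for almost every $t\geq s$.
\end{lem}

\begin{proof}
Let $0\leq\chi\in C^2_0$ and $0<\eta<1$, and put
$v_\eta(y):=\eta e^{-y_d/\eta}\chi(y)$. On $\overline\HH$,
\[
\sA_tv_\eta=e^{-y_d/\eta}\bigg(\eta\sA_t\chi
-y_d\sum_{i=1}^da_{id}\partial_i\chi+\frac{y_d}{2\eta}a_{dd}\chi-b_d\chi\bigg).
\]
As $\eta\downarrow0$, we have $v_\eta\to0$ and
$\sA_tv_\eta\to-b_d\chi\mathbf 1_{\partial\HH}$, pointwise and boundedly on
$[s,T]\times\overline\HH$ for any $T>s$. So \eqref{eq:Forward} gives
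$\int_s^T\int_{\partial\HH}b_d\chi\,d\mu_t\,dt=0$. Since $b_d\geq\nu$ on
$\partial\HH$ and $\chi$ and $T$ are arbitrary, the lemma follows.
\end{proof}

\begin{prop}[Uniqueness for the forward equation]
\label{prop:Forward}
Let $(\mu_t)$ solve the forward equation from $(s,x)$. For every
$f\in C^\infty_0(\RR^{1+d})$, the functions $u^\eps$ in \eqref{eq:Backward}
satisfy
\begin{equation}
\label{eq:Duality}
\int_s^\infty\!\!\int f(t,\cdot)\,d\mu_t\,dt=\lim_{\eps\downarrow0}u^\eps(s,x).
\end{equation}
In particular, the forward equation has at most one solution from $(s,x)$.
\end{prop}

\begin{proof}
We may take $T>s$ in \eqref{eq:Backward}. Let $y\in\overline\HH$ with
$|y|\leq1/\eps$. If $y_d\geq\eps$, then $L=L_\eps$ at $(t,y)$. If $y_d<\eps$,
then $y_d\leq w$, and Proposition \ref{prop:Lipschitz} bounds
$(L-L_\eps)u^\eps(t,y)$ independently of $\eps$. Thus
\begin{equation}
\label{eq:Error}
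|Lu^\eps+f|\leq C\mathbf 1_{\{y_d<\eps\}}\quad
\text{for }y\in\overline\HH,\ |y|\leq1/\eps.
\end{equation}

Next we cut off $u^\eps$ at infinity. By Assumption \ref{assump:Coeff} (4), the
function $V(t,y):=e^{-\Lambda t}(1+|y|^2)$ satisfies $LV\leq0$ for a large
constant $\Lambda$. Let $F$ be a smooth convex function on $\RR$ that is
constant on $(-\infty,-M_0-2]$ and has $F(z)=z$ for $z\geq-M_0-1$. Then
$0\leq F'\leq1$ and $F(z)\geq z$ everywhere. Fix $\lambda>0$ so small that
$\lambda V\leq1$ on $\{t\geq0\}\cap\operatorname{supp}f$, and set
\[
\varphi:=F(u^\eps-\lambda V)\quad\text{on }[s,T]\times\RR^d.
\]
Where $\lambda V\geq2M_0+2$, and hence outside a compact set independent of
$\eps$, the function $\varphi$ is constant and $F'(u^\eps-\lambda V)=0$. On the
support of $f$ we have $F'(u^\eps-\lambda V)=1$. For all small $\eps$, the
convexity of $F$ and \eqref{eq:Error} therefore give
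\[
L\varphi\geq F'(u^\eps-\lambda V)\,Lu^\eps\geq-f-C\mathbf 1_{\{y_d<\eps\}}
\quad\text{on }[s,T]\times\overline\HH.
\]
Since $\varphi(T,\cdot)\leq F(0)=0$, it follows from \eqref{eq:ForwardTime} that
\[
u^\eps(s,x)-\lambda V(s,x)\leq\varphi(s,x)
\leq\int_s^T\!\!\int f\,d\mu_t\,dt+C\int_s^T\mu_t(\{y_d<\eps\})\,dt.
\]
The last term tends to zero with $\eps$, by Lemma \ref{lem:Boundary}. Letting
$\eps\downarrow0$ and then $\lambda\downarrow0$, we get
$\limsup_{\eps\downarrow0}u^\eps(s,x)\leq\int_s^T\int f\,d\mu_t\,dt$. The same
inequality for $-f$ completes the proof of \eqref{eq:Duality}.

The right-hand side of \eqref{eq:Duality} does not involve $\mu$. It determines
the measure $\mu_t(dy)\,dt$, and so, by weak continuity, every $\mu_t$.
\end{proof}

The marginals of the solution in Proposition \ref{prop:Existence} satisfy
\eqref{eq:Forward}. Hence the forward equation has exactly one solution from
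each $(s,x)$. We denote it by $p(s,x;t,\cdot)$, and put
$p(s,x;t,\cdot):=\delta_x$ for $t<s$. The right-hand side of \eqref{eq:Duality}
is a Borel function of $(s,x)$. Take $f(r,y)=\psi_n(r-t)g(y)$, where
$g\in C_0^\infty(\RR^d)$ and $\psi_n$ is a smooth probability density supported
in $(0,1/n)$, and let $n\to\infty$. This shows that $\int g\,dp(s,x;t,\cdot)$ is
Borel in $(s,x)$. It is continuous in $t$, so $p$ is a Borel kernel in
$(s,x,t)$.

\begin{proof}[Proof of Theorems \ref{thm:MP} and \ref{thm:SDE}]
Existence is Proposition \ref{prop:Existence}. Let $Y$ be either the coordinate
process under a solution to the martingale problem from $(s,x)$, or a weak
solution to \eqref{eq:SDE}, and let $(\sF_t)$ be its filtration. In both cases
the processes $M^v$ in \eqref{eq:Martingale} are $(\sF_t)$-martingales. Let
$\tau\geq s$ be a finite stopping time. For $t\geq s$ and $v\in C^2_0$, optional
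sampling gives $\EE[M^v(t)-M^v(\tau\wedge t)\,|\,\sF_\tau]=0$, that is,
\[
\EE\big[v(Y(\tau\vee t))\,\big|\,\sF_\tau\big]
=v(Y(\tau))+\EE\bigg[\int_\tau^{\tau\vee t}\sA_rv(Y(r))\,dr\,\bigg|\,\sF_\tau\bigg].
\]
Take a regular conditional distribution of the continuous path
$Y(\tau\vee\cdot)$ given $\sF_\tau$. Outside a single null set, the preceding
identity holds for all rational $t$ and all $v$ in a countable subset of $C^2_0$
that is dense for $C^2$ convergence with uniformly bounded supports. By
continuity it then holds for all $t$ and $v$. Thus, almost surely, the marginals
of the conditional distribution solve the forward equation from
$(\tau,Y(\tau))$. By Proposition \ref{prop:Forward},
\[
\PP\big(Y(\tau+r)\in B\,\big|\,\sF_\tau\big)=p(\tau,Y(\tau);\tau+r,B)
\quad\text{a.s.},
\]
for every $r\geq0$ and Borel set $B\subset\overline\HH$. This is the strong
Markov property. Applied at successive deterministic times, it expresses the
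finite-dimensional distributions of $Y$ in terms of $p$ and $(s,x)$ alone, so
the law of $Y$ is unique.
\end{proof}

\subsection{Matching the one-dimensional marginal distributions}
\label{subsec:Matching}
It remains to check that the marginals of the It\^o process solve the forward
equation.

\begin{proof}[Proof of Theorem \ref{thm:Mimicking}]
Let $\mu_t$ be the law of $X(t)$. These are probability measures on
$\overline\HH$, and they are weakly continuous in $t$ because $X$ has continuous
paths. Apply It\^o's formula to $v(X(t))$, where $v\in C^2_0$. By
\eqref{eq:Integrability}, the stochastic integral has mean zero and Fubini's
theorem applies, so
\[
\EE[v(X(t))]=v(x_0)+\int_0^t\EE\Big[\beta(r)\cdot Dv(X(r))
+\tfrac12\tr\big(\xi(r)\xi^*(r)D^2v(X(r))\big)\Big]\,dr.
\]
Conditioning on $X(r)$ and using \eqref{eq:Projection}, we see that the
integrand equals $\int\sA_rv\,d\mu_r$ for almost every $r$. Hence $(\mu_t)$
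solves the forward equation from $(0,x_0)$. By Proposition \ref{prop:Forward},
$\mu_t=p(0,x_0;t,\cdot)$, which is the law of $\widehat X(t)$.
\end{proof}

\end{document}
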